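\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ii}{\mathfrak i}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[A Characterization of the Weyl Algebras]
{Automorphism Groups of Noncommutative Algebras and a Characterization of the Weyl Algebras}
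\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Weyl algebra $A_n$ over an uncountable algebraically closed field of characteristic zero can be recognized from the abstract group $\Aut(A_n)$. Suppose that $B$ is a finitely generated algebra with $\Aut(B)\simeq\Aut(A_n)$. If $B$ is prime of Gelfand--Kirillov dimension less than $2n+2$, then $B\simeq A_n$. In particular, for every $n$ the automorphism group singles out $A_n$ in its Morita class. This was known for $n=1$.

If $B$ is simple of arbitrary finite Gelfand--Kirillov dimension, then $B\simeq A_n\otimes R$ where $R$ has no nontrivial automorphisms. Over $\CC$ we construct a simple noetherian domain of dimension $2n+2$ with the same automorphism group as $A_n$. Thus the bound is sharp, and the factor $R$ cannot be avoided.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
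\section{Introduction and main results}

Throughout, $\kk$ is an uncountable algebraically closed field of characteristic zero, for instance $\kk=\CC$. Algebras are associative $\kk$-algebras with unit, and automorphisms, derivations and Morita equivalences are $\kk$-linear. For $n\geq 1$ the \emph{Weyl algebra} $A_n$ is given by generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations $[y_i,x_j]=\delta_{ij}$, $[x_i,x_j]=[y_i,y_j]=0$.

A commutative polynomial ring can be recognized from its automorphisms. \name{Kraft} \cite{Kr} showed that the ind-group $\Aut(\mathbb A^n)$ characterizes $\mathbb A^n$ among connected affine varieties, and \name{Cantat}, \name{Regeta} and \name{Xie} \cite{CRX} proved that the abstract group suffices. Does $\Aut(A_n)$ characterize $A_n$?

This has been studied in the Morita class of $A_1$. \name{Stafford} \cite{St} raised the problem of understanding the automorphism groups of the domains in this class, and \name{Berest}, \name{Eshmatov} and \name{Eshmatov} \cite[Corollary~1]{BEE} proved, over $\CC$, that non-isomorphic domains in it have non-isomorphic groups. Their proof rests on the amalgam structure of $\Aut(A_1)$ and on the description of the right ideals of $A_1$ by Calogero--Moser spaces. Both are special to $n=1$. As far as we know, the question has remained open for all $n\geq 2$, even within the Morita class. Our first result answers it for all $n$ and in a much larger class of algebras. We write $\GK$ for the Gelfand--Kirillov dimension, so that $\GK A_n=2n$.

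\begin{thm}\label{prime.thm}
Suppose that $B$ is a finitely generated prime algebra with $\GK B<2n+2$, and that the groups $\Aut(B)$ and $\Aut(A_n)$ are abstractly isomorphic. Then $B\simeq A_n$.
\end{thm}

\begin{cor}\label{morita.cor}
Let $B$ be an algebra Morita equivalent to $A_n$, or the algebra of differential operators on a smooth irreducible affine variety of dimension at most $n$. Then $\Aut(B)\simeq\Aut(A_n)$ if and only if $B\simeq A_n$.
\end{cor}

For simple algebras we can allow any finite dimension.

\begin{thm}\label{simple.thm}
Suppose that $B$ is a finitely generated simple algebra with $\GK B<\infty$, and that $\Aut(B)$ and $\Aut(A_n)$ are abstractly isomorphic. Then $B\simeq A_n\otimes R$ for a simple domain $R$ with $\Aut(R)=\{\id\}$.
\end{thm}

We do not know whether the hypothesis $\GK B<\infty$ is needed here. Both theorems are deduced from the following one, which makes no assumption on growth. Condition~(a) holds, for example, in every noncommutative quotient of the enveloping algebra of a finite dimensional Lie algebra.

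\begin{thm}\label{tensor.thm}
Let $B$ be a finitely generated algebra whose only central idempotents are $0$ and $1$, and suppose that $\Aut(B)$ and $\Aut(A_n)$ are abstractly isomorphic. Assume one of the following.
\begin{enumerate}
\item[(a)] There is a non-central $b\in B$ such that $\ad b$ is locally finite.
\item[(b)] The inner derivations have finite codimension in $\Der(B)$.
\end{enumerate}
Then $B\simeq A_n\otimes R$ for an algebra $R$ with $\Aut(R)=\{\id\}$.
\end{thm}

Our last result shows that the bound in Theorem~\ref{prime.thm} is optimal and that a nontrivial factor $R$ does occur in Theorem~\ref{simple.thm}.

\begin{thm}\label{example.thm}
Let $\kk=\CC$. There is an algebra $R$ such that, for every $n\geq1$, the algebra $A_n\otimes R$ is a finitely generated simple noetherian domain of Gelfand--Kirillov dimension $2n+2$, and $\Aut(A_n\otimes R)=\Aut(A_n)$.
\end{thm}

The proofs do not require generators of $\Aut(A_n)$. In Section~\ref{root.sec} we show that an abstract isomorphism turns the translations of $A_n$ into $2n$ commuting locally nilpotent derivations of $B$. If these derivations are inner, they split off a Weyl algebra (Section~\ref{modif.sec}). The main difficulty is to prove that they are inner. This is done by a dimension estimate in Section~\ref{dim.sec}, and by a general result on outer derivations of simple algebras in Section~\ref{simple.sec}. As in \cite{Kr}, we control invariants by \emph{modifications}, i.e.\ by multiplying a locally nilpotent derivation with an invariant. In our setting this is possible only for central invariants, and for the others we use inner derivations instead.

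%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminary results}\label{notation.sec}

Let $B$ be an algebra generated by a finite dimensional subspace $W$ containing~$1$. The sets
\[
\Aut(B)_d:=\{g\in\Aut(B)\mid g(W)\subseteq W^d,\ g^{-1}(W)\subseteq W^d\}
\]
are closed subvarieties of $\Hom(W,W^d)^2$, and they make $\Aut(B)$ an affine \emph{ind-group}, see \cite{FK}. A subset is \emph{closed} if it meets every $\Aut(B)_d$ in a closed set. Centralizers of arbitrary subsets and normalizers of closed subgroups are closed. The tangent space at $\id$ of a closed subgroup is a subspace of $\Der(B)\subseteq\Hom(W,B)$, and so its dimension is at most countable. The homomorphisms $\kk^+\to\Aut(B)$ which are morphisms are the maps $t\mapsto\exp(t\delta)$ where $\delta$ is a locally nilpotent derivation.

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] A field extension of $\kk$ of at most countable dimension is equal to $\kk$. Indeed, for a transcendental $z$ the elements $(z-\lambda)^{-1}$, $\lambda\in\kk$, are linearly independent. This is the well-known argument of \name{Amitsur} and \name{Dixmier}.
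\item[(F2)] A domain of finite Gelfand--Kirillov dimension is an Ore domain \cite[Chapter~4]{KL}. Its derivations and automorphisms extend uniquely to its skew field of fractions.
\item[(F3)] A domain $R$ with $\GK R<2$ is commutative. Indeed, a finitely generated subalgebra has dimension at most $1$ by \name{Bergman}'s gap theorem \cite[Theorem~2.5]{KL}. Hence it is a finite module over its center \cite{SW}, and \name{Tsen}'s theorem applies.
\item[(F4)] Being simple, being noetherian and the value of $\GK$ are Morita invariants \cite[Section~3.5 and Proposition~8.2.9]{MR}. So is finite generation. Indeed, let $e$ be an idempotent of a finitely generated algebra $S$ with $1=\sum v_iew_i$. Then $eSe$ is generated by the elements $ewsve$ where $s$ is $1$ or a generator of $S$, $w\in\{1,w_i\}$ and $v\in\{1,v_i\}$.
\end{enumerate}

The next lemma is a version of the classical slice lemma, cf.\ \cite[Theorem~2.3]{Ba}. We write $t^\alpha:=t_1^{\alpha_1}\cdots t_r^{\alpha_r}$.

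\begin{lem}\label{slice.lem}
Let $u_1,\dots,u_r$ be commuting locally nilpotent derivations of an algebra $B$, with common kernel $R$. Let $t_1,\dots,t_r\in B$ satisfy $u_j(t_i)=0$ for $j\neq i$ and $0\neq u_i(t_i)\in R$.
\begin{enumerate}
\item If $B$ is a domain, then $\GK B\geq\GK R+r$.
\item If $u_i(t_i)=1$ for all $i$, then the $t^\alpha$ form a basis of the left $R$-module $B$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $u^\alpha(t^\alpha)=\alpha!\,u_1(t_1)^{\alpha_1}\cdots u_r(t_r)^{\alpha_r}$, and $u^\alpha(t^\beta)=0$ if $|\beta|\leq|\alpha|$ and $\beta\neq\alpha$. Hence in both cases the $t^\alpha$ are left linearly independent over $R$. For a finite dimensional subspace $W\subseteq R$ containing $1$, the space $(W+\sum\kk t_i)^{2N}$ contains $\bigoplus_{|\alpha|\leq N}W^Nt^\alpha$. This gives (1).

For (2), let $b\neq 0$ and let $d$ be maximal such that $u^\alpha(b)\neq0$ for some $|\alpha|=d$. Then $u^\alpha(b)\in R$ for all $|\alpha|=d$, and $b-\sum_{|\alpha|=d}u^\alpha(b)t^\alpha/\alpha!$ is killed by all these $u^\alpha$. We conclude by induction on $d$.
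\end{proof}

Put $A:=A_n$, $x:=x_1$ and $y:=y_1$. Let $V\subseteq A$ be the span of the $x_i$ and $y_i$. The commutator is a symplectic form on $V$, and $\Sp(V)\subseteq\Aut(A)$. For $v\in V$ and $p\in\kk[v]$ the derivation $\ad p$ is locally nilpotent, and we set
\[
\e(p):=\exp(\ad p)\in\Aut(A).
\]
The map $\e$ is a homomorphism on the additive group $\kk[v]$, with kernel $\kk$, and it is an injective homomorphism on $V$. We call $\e(V)$ the group of \emph{translations}.

\begin{lem}\label{centralizer.lem}
The group $\e(V)$ is its own centralizer in $\Aut(A)$, and its normalizer is $\Sp(V)\ltimes\e(V)$.
\end{lem}

\begin{proof}
For $g\in\Aut(A)$ and $v,w\in V$ the equation $g\e(v)g^{-1}=\e(w)$ means $\ad g(v)=\ad w$, i.e.\ $g(v)\in w+\kk$. So an element of the normalizer is given on $V$ by $v\mapsto h(v)+\lambda(v)$ with $h\in\End(V)$ and $\lambda\in V^*$. The map $h$ preserves commutators, and $h=\id$ for an element of the centralizer. Since $\e(w)(v)=v+[w,v]$, every $\lambda$ comes from a translation.
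\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Root subgroups}\label{root.sec}

For automorphism groups of affine varieties, the passage from abstract to algebraic homomorphisms is carried out in \cite{CRX} and \cite[Section~8]{RvS}. As there, we start from the fact that centralizers are closed. We cannot use orbits of points, and we work on the tangent space instead.

\begin{lem}\label{field.lem}
Let $B$ be a finitely generated algebra. Let $u\colon\kk^+\to\Aut(B)$ and $s\colon\kk^*\to\Aut(B)$ be injective abstract homomorphisms with closed images $U$ and $S$, such that $s(\lambda)u(\mu)s(\lambda)^{-1}=u(\lambda\mu)$ for all $\lambda,\mu$. Then there is a field automorphism $\sigma$ of $\kk$ such that $s\circ\sigma\colon\kk^*\to\Aut(B)$ is a morphism.
\end{lem}

\begin{proof}
Since $U$ is uncountable, some $U\cap\Aut(B)_d$ has positive dimension. Translating a component to the identity, we see that the tangent space $\mathfrak l\subseteq\Der(B)$ of $U$ at $\id$ contains some $\xi\neq0$.

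For $\lambda\in\kk$ the map $c_\lambda\colon U\to U$, $u(\mu)\mapsto u(\lambda\mu)$, is a morphism, being constant or a conjugation. Let $\rho(\lambda)\in\End(\mathfrak l)$ be its differential. We have $c_{\lambda+\lambda'}(g)=c_\lambda(g)c_{\lambda'}(g)$ and $c_{\lambda\lambda'}=c_\lambda\circ c_{\lambda'}$, so $\rho$ is a ring homomorphism. Let $\Lambda\subseteq\End(\mathfrak l)$ be the commutative $\kk$-algebra generated by $\rho(\kk)$. The cyclic module $\Lambda\xi$ has a simple quotient, and this quotient is one-dimensional by (F1). Hence there is a linear form $\ell$ on $\Der(B)$ such that
\[
\chi\colon\kk\to\kk,\qquad \chi(\lambda):=\ell(\rho(\lambda)\xi),
\]
is a homomorphism of fields. Thus $\bar\chi\colon S\to\kk^*$, $s(\lambda)\mapsto\chi(\lambda)$, is an injective homomorphism. It is a morphism, because $\bar\chi(g)=\ell(g\xi g^{-1})$.

Some $S_d:=S\cap\Aut(B)_d$ is infinite. Its image in $\kk^*$ is constructible, hence cofinite, and so $\bar\chi(S_d\cdot S_d)=\kk^*$. Since $\bar\chi$ is injective, $S=S_d\cdot S_d\subseteq\Aut(B)_{d^2}$. Therefore $S$ is an algebraic group, and the bijective homomorphism $\bar\chi$ is an isomorphism of algebraic groups. In particular $\chi$ is surjective, and we can take $\sigma:=\chi^{-1}$.
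\end{proof}

For $\lambda\in\kk^*$ define $s_\lambda\in\Sp(V)$ by $x_i\mapsto\lambda x_i$, $y_i\mapsto\lambda^{-1}y_i$.

\begin{prop}\label{root.prop}
Let $B$ be a finitely generated algebra with $\Aut(B)\simeq\Aut(A)$. Then there is an isomorphism of groups $\theta\colon\Aut(A)\to\Aut(B)$ with the following properties.
\begin{enumerate}
\item The map $\lambda\mapsto\theta(s_\lambda)$ is a morphism.
\item For $v\in V$ and $p\in\kk[v]$ there is a locally nilpotent derivation $\partial_p$ of $B$ such that $\theta(\e(tp))=\exp(t\partial_p)$ for all $t\in\kk$. It vanishes if and only if $p\in\kk$.
\item On $V$ and on each $\kk[v]$ the map $p\mapsto\partial_p$ is linear, and its values commute.
\item For $g\in\Sp(V)$, $w\in V$ and $p\in\kk[v]$ we have
\[
\theta(g)\partial_p\theta(g)^{-1}=\partial_{g(p)}\quad\text{and}\quad[\partial_w,\partial_p]=\partial_{[w,p]}.
\]
\end{enumerate}
\end{prop}

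\begin{proof}
Start with any isomorphism $\theta$. By Lemma~\ref{centralizer.lem} the images of $\e(V)$ and of $\Sp(V)\ltimes\e(V)$ are closed. The centralizer of $s_{-1}$ in the latter group is $\Sp(V)$. The centralizer in $\Sp(V)$ of the standard Levi subgroup $\GL_n(\kk)$ is $\{s_\lambda\mid\lambda\in\kk^*\}$. The centralizer in $\e(V)$ of the stabilizer $\Sp(V)_x$ is $\e(\kk x)$. So all these groups have closed images, and Lemma~\ref{field.lem} applies to $u(\mu):=\theta(\e(\mu x))$ and $s(\lambda):=\theta(s_\lambda)$.

The resulting $\sigma$ extends to a ring automorphism of $A$ fixing the $x_i$ and $y_i$. Conjugation with it is an automorphism of $\Aut(A)$ which sends $s_\lambda$ to $s_{\sigma(\lambda)}$. Composing $\theta$ with this automorphism we obtain (1).

For $m\geq1$ put $h(t):=\theta(\e(tx^m))$. Then $h(\lambda^m)=\theta(s_\lambda)h(1)\theta(s_\lambda)^{-1}$ is a morphism in $\lambda\in\kk^*$, invariant under the $m$th roots of unity. Hence $h$ is a morphism on $\kk^*$. As $h(t)=h(t-1)h(1)$, it is a morphism on $\kk$. Since $\Sp(V)$ is transitive on $V\setminus\{0\}$, the same holds with $v^m$ in place of $x^m$, and then, taking products, with any $p\in\kk[v]$. This proves (2).

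Statement (3) holds because $\e$ is a homomorphism on $V$ and on $\kk[v]$. The first formula in (4) follows from $g\e(tp)g^{-1}=\e(tg(p))$, and it is also valid for $g=\e(tw)$. In that case it reads
\[
\exp(t\partial_w)\,\partial_{p(v)}\,\exp(-t\partial_w)=\partial_{p(v+t[w,v])},
\]
and the terms linear in $t$ give the second formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modifications and inner derivations}\label{modif.sec}

In this section and the next, $B$, $\theta$ and $\partial_p$ are as in Proposition~\ref{root.prop}, and
\[
R:=\{b\in B\mid\partial_v(b)=0\text{ for all }v\in V\}.
\]

\begin{lem}\label{commuting.lem}
A locally finite derivation $\delta$ of $B$ which commutes with all $\partial_w$, $w\in V$, is equal to $\partial_v$ for some $v\in V$.
\end{lem}

\begin{proof}
By Lemma~\ref{centralizer.lem}, an automorphism of $B$ commuting with all $\partial_w$ belongs to the torsion-free group $\theta(\e(V))$. The generalized eigenspaces of $\delta$ define a grading of $B$ which is stable under the $\partial_w$. Since $B$ is finitely generated, the eigenvalues generate a free abelian group of finite rank. If this group were nonzero, then a surjection onto $\{\pm1\}$ would define an automorphism of order two commuting with the $\partial_w$. Thus $\delta$ is locally nilpotent. Now $\exp\delta=\exp\partial_v$ for some $v$, and so $\delta=\partial_v$.
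\end{proof}

\begin{lem}\label{inner.lem}
\leavevmode
\begin{enumerate}
\item If $B$ has a nonzero locally finite inner derivation, then all $\partial_v$, $v\in V$, are inner.
\item Every ideal of finite codimension in the Lie algebra $\Der(B)$ contains all $\partial_v$, $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the familiar passage to the leading term. Let $\delta=\ad b\neq0$ be locally finite, and let $\partial=\partial_w$ with $w\in V$. Write
\[
\delta(t):=\exp(t\partial)\,\delta\,\exp(-t\partial)=\ad(\exp(t\partial)b)=\sum_{j=0}^mt^j\delta_j,\qquad\delta_m\neq0.
\]
The derivation $\delta_m=(\ad\partial)^m\delta/m!$ is inner. It commutes with $\partial$, and with every $\partial_v$ which commutes with $\delta$.

We claim that $\delta_m$ is locally finite. This is clear for $m=0$, so let $m>0$. Given $a\in B$, choose a monic polynomial $P$ such that $P(\delta)$ kills the finite dimensional span of the $\partial^j(a)$. Then $P(\delta(t))a=0$ for all $t$, and the coefficient of $t^{m\deg P}$ gives $\delta_m^{\deg P}(a)=0$.

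Repeating this for all $w$ in a basis of $V$, we find a nonzero locally finite inner derivation commuting with all $\partial_w$. By Lemma~\ref{commuting.lem} it equals $\partial_v$ for some $v\neq0$. Now conjugate with $\theta(\Sp(V))$.

(2) Let $v\neq0$ and choose $w\in V$ with $[w,v]=1$. The ideal contains $\partial_p$ for some non-constant $p\in\kk[v]$. It then contains $[\partial_w,\partial_p]=\partial_{p'}$ where $p'$ is the derivative of $p$. After $\deg p-1$ steps we reach a nonzero multiple of $\partial_v$.
\end{proof}

\begin{prop}\label{tensor.prop}
Assume that $0$ and $1$ are the only central idempotents of $B$ and that all $\partial_v$, $v\in V$, are inner. Then $B=A'\otimes R$ for a subalgebra $A'\simeq A$, and $\Aut(R)=\{\id\}$.
\end{prop}

\begin{proof}
Choose a linear map $v\mapsto b_v$ with $\partial_v=\ad b_v$, and let $Z$ be the center of $B$. The elements $c(v,w):=[b_v,b_w]=\partial_v(b_w)$ lie in $Z$, because $\partial_v$ and $\partial_w$ commute.

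\smallskip
(a) For $z\in Z$ the modification $z\partial_v$ is locally nilpotent and commutes with all $\partial_w$. By Lemma~\ref{commuting.lem} there is a homomorphism of algebras $\alpha\colon Z\to\End(V)$ such that $z\partial_v=\partial_{\alpha(z)v}$. For $g\in\Sp(V)$ we have $\alpha(\theta(g)z)=g\alpha(z)g^{-1}$. So $\Sp(V)$ permutes the nonzero common eigenspaces of $\alpha(Z)$, which form a finite nonempty set. Since $\Sp(V)$ has no proper subgroup of finite index and acts irreducibly on $V$, the algebra $\alpha(Z)$ consists of scalars. Thus there is a character $\chi\colon Z\to\kk$ with
\[\tag{$*$}
z\,\partial_v=\chi(z)\,\partial_v,\quad\text{and hence}\quad z\,c(v,w)=\chi(z)\,c(v,w),
\]
for all $z\in Z$ and $v,w\in V$.

\smallskip
(b) We claim that $\chi(c(v,w))\neq0$ for some $v,w$. Suppose not. Then $c(v,w)\partial_y=0$ for all $v,w$, by $(*)$. The automorphisms $\theta(s_\lambda)$ define a $\ZZ$-grading of $B$ for which $\partial_y$ has degree $-1$. So $\partial_y=\ad b$ where $b$ is the component of $b_y$ of degree $-1$. Let $L$ and $L'$ be the left and the right multiplication by $b$, so that $\partial_y=L-L'$.

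For $j\geq 1$ the derivation $\ad(b^j)=L^j-L'^j$ is a multiple of $\partial_y$ in the commutative ring $\kk[L,L']$. Hence it is locally nilpotent, and it is annihilated by every $c(v,w)$. For $j\geq2$ and $w\in V$ we get
\[
[\partial_w,\ad(b^j)]=\ad(\partial_w(b^j))=j\,c(w,y)\ad(b^{j-1})=0.
\]
So $\ad(b^j)=\partial_v$ for some $v$, by Lemma~\ref{commuting.lem}. The left hand side has degree $-j$, while $\partial_v$ has components in degrees $\pm1$ only. Therefore $L^2=L'^2$ and $L^3=L'^3$, and so $L^2\partial_y=L'^2\partial_y=0$. As $\partial_y^3$ lies in the ideal $(L^2,L'^2)$, we get $\partial_y^4=0$, and consequently $(\ad\partial_y)^7=0$. This is impossible, since $(\ad\partial_y)^7\partial_{x^8}=8!\,\partial_x\neq0$.

\smallskip
(c) Choose $c=c(v,w)$ with $\chi(c)\neq0$. By $(*)$, $c/\chi(c)$ is a nonzero central idempotent, so it equals $1$. Using $(*)$ again we find $Z=\kk$. For $g\in\Sp(V)$ the element $\theta(g)b_v-b_{gv}$ is central. Hence $c(\cdot,\cdot)$ is a nonzero $\Sp(V)$-invariant bilinear form, and $c(v,w)=\gamma[v,w]$ for some $\gamma\in\kk^*$. Since $A$ is simple, the elements $\gamma^{-1/2}b_v$ generate a subalgebra $A'\simeq A$. Its centralizer is $R$.

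Given a basis $v_1,\dots,v_{2n}$ of $V$, there are $t_1,\dots,t_{2n}$ in the span of the $b_v$ with $\partial_{v_j}(t_i)=\delta_{ij}$. The monomials $t^\alpha$ form a basis of $A'$, and Lemma~\ref{slice.lem}(2) gives $B=A'\otimes R$. Finally, let $\varphi\in\Aut(R)$. Then $\id\otimes\varphi$ commutes with all $\partial_v$. So it lies in $\theta(\e(V))$, which acts trivially on $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tensor.thm}]
The inner derivations form an ideal of $\Der(B)$. So in both cases all $\partial_v$ are inner by Lemma~\ref{inner.lem}, and Proposition~\ref{tensor.prop} applies.
\end{proof}

\begin{cor}\label{domain.cor}
If $B$ is prime, then $B$ is a domain.
\end{cor}

\begin{proof}
A prime algebra which is not a domain contains a non-central element of square zero. Indeed, if $ab=0$ with $a,b\neq0$, take any nonzero element of the form $bra$. So if $B$ is not a domain, Theorem~\ref{tensor.thm}(a) gives $B\simeq A\otimes R$ with $\Aut(R)=\{\id\}$. The algebra $R$ is prime. It is not a domain, because $A\otimes R$ is an iterated Ore extension of $R$. Hence it contains a non-central $r$ with $r^2=0$. Conjugation with $1+r$ is a nontrivial automorphism of $R$, a contradiction.
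\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound for the dimension}\label{dim.sec}

The next lemma says that the translations act ``generically freely'' on $B$. The group $\Sp(V)\ltimes\e(V)$ alone does not force this, and the proof uses a cubic element.

\begin{lem}\label{free.lem}
For every hyperplane $H\subseteq V$ there is a $t\in B\setminus R$ such that $\partial_v(t)=0$ for $v\in H$ and $\partial_v(t)\in R$ for all $v\in V$.
\end{lem}

\begin{proof}
Using $\Sp(V)$ we may assume that $H=\{v\mid[v,x]=0\}$. The common kernel $R_H$ of the $\partial_v$, $v\in H$, is stable under $\partial_y$, and the kernel of $\partial_y$ on $R_H$ is $R$. Since $\partial_y$ is locally nilpotent, it suffices to show that $R_H\neq R$.

Suppose that $R_H=R$. The derivation $\partial_{x^3}$ commutes with $\partial_v$ for $v\in H$, so it preserves $R$. Therefore $3\partial_{x^2}=[\partial_y,\partial_{x^3}]$ vanishes on $R$. As $B\neq R$, local nilpotence provides a $t\in B\setminus R$ with $\partial_v(t)\in R$ for all $v$. Applying an element of $\theta(\Sp(V))$ we may assume that $\partial_x(t)\neq0$. For $t':=\partial_{x^2}(t)$ and $v\in V$ we find
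\[
\partial_v(t')=\partial_{x^2}(\partial_v(t))+\partial_{[v,x^2]}(t)=2[v,x]\,\partial_x(t).
\]
Thus $t'\in R_H\setminus R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime.thm}]
By Corollary~\ref{domain.cor}, $B$ is a domain. Fix a basis $v_1,\dots,v_{2n}$ of $V$ and write $\partial_i:=\partial_{v_i}$. Lemma~\ref{free.lem} gives $t_1,\dots,t_{2n}\in B$ with $\partial_j(t_i)=0$ for $j\neq i$ and $0\neq\partial_i(t_i)\in R$. By Lemma~\ref{slice.lem}(1),
\[
\GK R\leq\GK B-2n<2.
\]
Hence $R$ is commutative, by (F3).

Let $r\in R$, and let $F_d\subseteq B$ be the common kernel of the $\partial^\alpha$ with $|\alpha|=d$. For $b\in F_{d+1}$ and $|\alpha|=d$ we have $\partial^\alpha(b)\in R$, and so $\partial^\alpha[r,b]=[r,\partial^\alpha(b)]=0$. Thus $[r,F_{d+1}]\subseteq F_d$, which shows that $\ad r$ is locally nilpotent. If $\ad r\neq 0$, then $B=A'\otimes R$ by Lemma~\ref{inner.lem}(1) and Proposition~\ref{tensor.prop}, and $r$ is central after all. So $R$ is central in $B$.

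By Lemma~\ref{commuting.lem}, the modifications $r\partial_x$, $r\in R$, all lie in the finite dimensional space $\{\partial_v\mid v\in V\}$. The map $r\mapsto r\partial_x$ is injective, so the domain $R$ is finite dimensional and $R=\kk$. We can now assume that $\partial_j(t_i)=\delta_{ij}$. Then the $t^\alpha$ form a basis of $B$, and $[t_i,t_j]\in R=\kk$. In particular, each $\ad t_i$ is locally nilpotent. If one of them is nonzero, then $B\simeq A\otimes R=A$, again by Lemma~\ref{inner.lem}(1) and Proposition~\ref{tensor.prop}.

Otherwise $B$ is the polynomial ring $\kk[t_1,\dots,t_{2n}]$. Its automorphism $t_i\mapsto t_i/2$ conjugates every $\partial_v$ into $2\partial_v$. The corresponding $g\in\Aut(A)$ satisfies $g(v)\in2v+\kk$ for all $v\in V$, which contradicts $[g(y),g(x)]=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{morita.cor}]
An algebra Morita equivalent to $A_n$ is finitely generated and simple of dimension $2n$, by (F4). The differential operators on a smooth irreducible affine variety $X$ form a finitely generated domain of dimension $2\dim X$, see \cite[Chapter~15]{MR}. So Theorem~\ref{prime.thm} applies in both cases.
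\end{proof}

\begin{rem}
The bound on $\GK B$ was used only to see that $R$ is commutative. Hence the proof also shows that $\Aut(A_n)$ is not isomorphic to the automorphism group of any irreducible affine variety.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commuting derivations of simple algebras}\label{simple.sec}

The following proposition is independent of the Weyl algebra. It is an analogue of the fact that the bracket of two locally Hamiltonian vector fields is Hamiltonian.

\begin{prop}\label{outer.prop}
Let $B$ be a finitely generated simple domain with $\GK B<\infty$, and let $\uu\subseteq\Der(B)$ be a subspace of commuting locally nilpotent derivations. Assume that there is a $\tau\in\Der(B)$ with $[\tau,\uu]\subseteq\uu$ such that no proper subspace of finite codimension in $\uu$ is stable under $\ad\tau$. Then there is an ideal $\ii\subseteq\Der(B)$ of finite codimension such that $[\ii,\uu]$ consists of inner derivations.
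\end{prop}

\begin{proof}
Let $Q$ be the skew field of fractions of $B$. For $q\in Q$ consider the nonzero right ideal $I_q:=\{b\in B\mid qb\in B\}$. If $[q,B]\subseteq B$, then $I_q$ is a two-sided ideal, because $qab=aqb+[q,a]b$. Since $B$ is simple we obtain
\[\tag{$**$}
q\in Q,\ [q,B]\subseteq B\quad\Longrightarrow\quad q\in B.
\]
In particular the centralizer of $B$ in $Q$ is the center of $B$, which is $\kk$ by (F1).

\smallskip
(a) \emph{Slices.} For a subset $F\subseteq\uu$ let $B^F$ be its common kernel in $B$. If some $u\in\uu$ does not vanish on $B^F$, then $\GK B^{F\cup\{u\}}\leq\GK B^F-1$ by Lemma~\ref{slice.lem}(1). Hence $B^F=B^\uu$ for a finite set $F=\{u_1,\dots,u_r\}$, and we choose $F$ minimal. Then $u_i$ does not vanish on $B^{F\setminus\{u_i\}}$. So there are $t_i\in B$ with $u_j(t_i)=0$ for $j\neq i$ and $0\neq u_i(t_i)\in B^\uu$.

Let $D\subseteq Q$ be the common kernel of $u_1,\dots,u_r$. It is a skew field, and we denote its center by $Z$. For $q_1,\dots,q_m\in D$ the nonzero right ideal $\bigcap_j I_{q_j}$ is stable under the $u_i$. So it contains a nonzero $a\in B^\uu$, and $q_ja\in B^\uu$ for all $j$. This has two consequences. First, every element of $D$ is a quotient of elements of $B^\uu$, and thus is killed by $\uu$. Second, let $q_1,\dots,q_m\in Z$ be algebraically independent. Then the monomials of degree $N$ in $a,q_1a,\dots,q_ma\in B$ are the linearly independent elements $q^\alpha a^N$ with $|\alpha|\leq N$. Hence $m\leq\GK B$, and so
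\[
\dim_Z\Der(Z)=\operatorname{trdeg}_\kk Z<\infty.
\]

Let $E\subseteq Q$ be the subalgebra of elements killed by some power of each $u_i$. It contains $B$ and $D$, and its center is $\kk$. Replacing $t_i$ by $t_i\,u_i(t_i)^{-1}$ we get $u_j(t_i)=\delta_{ij}$, and $E=\bigoplus_\alpha Dt^\alpha$ by Lemma~\ref{slice.lem}(2). Thus $E$ is generated by $B$ and the inverses of the nonzero elements of $B^\uu$. It follows that every derivation of $B$ preserves $E$.

\smallskip
(b) \emph{Derivations of $Z$.} Consider the left $Z$-vector space
\[
M:=\{t\in E\mid u(t)\in Z\text{ for all }u\in\uu\}.
\]
For $d\in D$ and $u\in\uu$ the elements $[t_i,d]$ and $u(t_i)$ are killed by all $u_j$, so they lie in $D$. Therefore $[u(t_i),d]=u([t_i,d])=0$, which shows that $t_i\in M$. For $t\in M$ we have $t-\sum u_i(t)t_i\in D$. Hence
\[
M=D\oplus Zt_1\oplus\dots\oplus Zt_r.
\]
For $t\in M$ and $d\in D$ the commutator $[t,d]$ is killed by $\uu$. So $\ad t$ preserves $D$, and it restricts to a derivation $\nu_t$ of the center $Z$. The map $t\mapsto\nu_t$ is $Z$-linear. The formula
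\[\tag{$\dagger$}
u([t,t'])=\nu_t(u(t'))-\nu_{t'}(u(t))\qquad(t,t'\in M,\ u\in\uu)
\]
shows that $[M,M]\subseteq M$. An element of $Z$ which is killed by all $\nu_t$ is central in $E$, and so it lies in $\kk$.

\smallskip
(c) \emph{The kernel $M_0$ of $t\mapsto\nu_t$ is equal to $D$.} Clearly $D\subseteq M_0$ and $[M,M_0]\subseteq M_0$. For $c\in M_0$ define $\varphi_c\colon\uu\to Z$ by $\varphi_c(u):=u(c)$. These maps form a finite dimensional $Z$-vector space $\Phi\simeq M_0/D$ of functions on $\uu$. Choose a basis $\psi_1,\dots,\psi_m$ of $\Phi$ and $w_1,\dots,w_m\in\uu$ with $\psi_i(w_j)=\delta_{ij}$.

By $(\dagger)$ we have $\nu_t\circ\varphi_c=\varphi_{[t,c]}$ for $t\in M$. So $\nu_t\circ\psi_i$ belongs to $\Phi$. It vanishes at all $w_j$, hence it is zero. By (b), the $\psi_i$ take their values in $\kk$. Therefore
\[
\uu_0:=\{u\in\uu\mid u(M_0)=0\}=\textstyle\bigcap_i\ker\psi_i
\]
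has finite codimension in $\uu$. Since $\tau$ normalizes $\uu$, it preserves in turn $D$, $Z$, $M$ and $M_0$. Hence $\uu_0$ is stable under $\ad\tau$. By assumption $\uu_0=\uu$, which means that $M_0=D$.

\smallskip
(d) \emph{Inner slices.} By (c) the derivations $\nu_{t_1},\dots,\nu_{t_r}$ are linearly independent over $Z$. So there are $z_1,\dots,z_r\in Z$ and a $Z$-basis $s_1,\dots,s_r$ of $\sum Zt_i$ such that $[s_i,z_j]=\delta_{ij}$. We have $[s_i,D]\subseteq D$ and $[s_i,s_j]\in M$. Hence $\sum_\alpha Ds^\alpha$ is a subalgebra, and it equals $E$ because it contains $D$ and the $t_i$.

The derivations $\varepsilon_j:=[\,\cdot\,,z_j]$ kill $D$ and act on the monomials $s^\alpha$ as the partial derivatives. It follows that $E=\bigoplus_\alpha Ds^\alpha$ and that $D$ is the common kernel of the $\varepsilon_j$ in $E$. Moreover, the Poincar\'e lemma holds: if $a_1,\dots,a_r\in E$ satisfy $\varepsilon_j(a_i)=\varepsilon_i(a_j)$, then there is a $b\in E$, unique modulo $D$, with $a_j=\varepsilon_j(b)$ for all $j$.

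\smallskip
(e) \emph{The ideal $\ii$.} Let $f\in\Der(B)$. Applying $f$ to $[z_i,z_j]=0$ gives $\varepsilon_j(f(z_i))=\varepsilon_i(f(z_j))$. By (d) there is a $b\in E$, unique modulo $D$, such that
\[
f_0:=f-\ad b\in\Der(E)
\]
kills $z_1,\dots,z_r$. Then $f_0$ commutes with the $\varepsilon_j$. So it preserves $D$ and $Z$, and $f_0(s_i)\in D$ for all $i$. The restriction $\pi(f):=f_0|_Z$ does not depend on the choice of $b$. The map $\pi\colon\Der(B)\to\Der(Z)$ is a homomorphism of Lie algebras, because $[f_0,g_0]$ kills the $z_j$ and differs from $[f,g]$ by an inner derivation of $E$.

Since $f_0(s_i)\in D$, the derivation $\pi(f)$ commutes with all $\nu_{s_i}$. We claim that $\kk$-linearly independent elements $\eta_1,\dots,\eta_m$ of the image of $\pi$ are linearly independent over $Z$. Otherwise take a shortest relation $\sum a_l\eta_l=0$, with one coefficient equal to $1$. The bracket with $\nu_{s_i}$ gives the shorter relation $\sum\nu_{s_i}(a_l)\eta_l=0$. So all $\nu_{s_i}(a_l)$ vanish, and $a_l\in\kk$ by (b), a contradiction. By (a) the image of $\pi$ is therefore finite dimensional over $\kk$, and $\ii:=\ker\pi$ is an ideal of finite codimension.

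Finally, let $f=f_0+\ad b\in\ii$ and $u\in\uu$. The derivation $[f_0,u]$ vanishes on $D$. It also vanishes on each $s_i$, because $u(s_i)\in Z$ is killed by $f_0$ and $f_0(s_i)\in D$ is killed by $u$. Thus $[f_0,u]=0$, and
\[
[f,u]=[\ad b,u]=-\ad u(b).
\]
The left hand side preserves $B$, and so $u(b)\in B$ by $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple.thm}]
We use the notation of Proposition~\ref{root.prop}. By Corollary~\ref{domain.cor}, $B$ is a domain. Put $\uu:=\{\partial_p\mid p\in\kk[x]\}\simeq\kk[x]/\kk$ and $\tau:=\partial_y$. Then $\ad\tau$ acts on $\uu$ as $d/dx$. A stable subspace of finite codimension contains polynomials of arbitrarily large degree, hence of every positive degree, and so it equals $\uu$.

Let $\ii$ be the ideal from Proposition~\ref{outer.prop}. It contains $\partial_y$, by Lemma~\ref{inner.lem}(2). Hence the nonzero locally nilpotent derivation $2\partial_x=[\partial_y,\partial_{x^2}]$ is inner. Theorem~\ref{tensor.thm}(a) now gives $B\simeq A\otimes R$ with $\Aut(R)=\{\id\}$. The algebra $R$ is a simple domain, because $B$ is.
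\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A simple algebra without automorphisms}\label{example.sec}

Now let $\kk=\CC$, and let $q\in\CC^*$ be transcendental over $\QQ$. The quantum torus
\[
\TT:=\CC\langle X^{\pm1},Y^{\pm1}\rangle/(XY-qYX)
\]
is a simple hereditary noetherian domain with $\GK\TT=2$. For a nonzero right ideal $P\subseteq\TT$ the algebra
\[
R_P:=\{r\in\operatorname{Frac}\TT\mid rP\subseteq P\}=\End_\TT(P)
\]
is Morita equivalent to $\TT$. So $A\otimes R_P$ is Morita equivalent to $A\otimes\TT$. By (F4) it is a finitely generated simple noetherian domain of dimension $2n+2$.

The proof of the next proposition uses multiplicative commutators in a skew field, an invariant which goes back to \name{Alev} and \name{Dumas} \cite{AD}.

\begin{prop}\label{split.prop}
We have $\Aut(A\otimes R_P)=\Aut(A)\times\Aut(R_P)$.
\end{prop}

\begin{proof}
Since $P\subseteq R_P$, the algebras $A\otimes R_P$ and $A\otimes\TT$ have the same skew field of fractions $Q$. Let $\varphi\in\Aut(A\otimes R_P)$, and extend it to $Q$.

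The \emph{support} of $f=\sum a_{ij}\otimes X^iY^j\in A\otimes\TT$ is the set of $(i,j)$ with $a_{ij}\neq0$. Fix a total order on the group $\ZZ^2$, and let $\deg f\in\ZZ^2$ be the largest element of the support of $f\neq 0$. Order the monomials $x^\alpha y^\beta\otimes X^iY^j$ first by $(i,j)$, and then by the degree-lexicographic order on the multi-indices $(\alpha,\beta)$. Taking leading terms defines a multiplicative map from $(A\otimes\TT)\setminus\{0\}$ to the group of nonzero scalar multiples of monomials in $C\otimes\TT$, where $C$ is the commutative Laurent polynomial ring in the $x_i$ and $y_i$. This map extends to the group of fractions $Q^*$, and so does $\deg$. Computing the commutator of two monomials, we find for $f,g\in Q^*$ and $\lambda\in\CC^*$ that
\[
fg=\lambda gf\quad\Longrightarrow\quad\lambda=q^{\det(\deg f,\,\deg g)}.
\]
Hence $\deg\varphi(X)$ and $\deg\varphi(Y)$ form a basis of $\ZZ^2$. For $0\neq a\in A$ the element $\varphi(a)$ commutes with $\varphi(X)$ and $\varphi(Y)$, and so $\deg\varphi(a)=0$.

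This holds for every order on $\ZZ^2$. Therefore, for $0\neq p\in P$, the supports of $p$ and of $\varphi(a)p\in A\otimes P$ have the same convex hull. Choose a convex polygon $\Delta$ so large that the finite dimensional space $P_\Delta$ of elements of $P$ with support in $\Delta$ is nonzero. Write $\varphi(a)=\sum a_i\otimes r_i$ with linearly independent $a_i\in A$. Then $r_iP_\Delta\subseteq P_\Delta$. So left multiplication by $r_i$ has an eigenvector in the skew field $\operatorname{Frac}\TT$, which forces $r_i\in\CC$.

Thus $\varphi(A)\subseteq A$, and the same holds for $\varphi^{-1}$. Hence $\varphi$ preserves $A$ and its centralizer $R_P$.
\end{proof}

It remains to find a $P$ with $\Aut(R_P)=\{\id\}$. For $m\geq1$ let $\mathcal C_m$ be the set of conjugacy classes of pairs $(M,N)\in\GL_m(\CC)^2$ such that $qMN-NM$ has rank one. The group $\Gamma:=(\CC^*)^2\rtimes\SL_2(\ZZ)$ acts on $\mathcal C_m$. Here $(\alpha,\beta)\in(\CC^*)^2$ sends $(M,N)$ to $(\alpha^{-1}M,\beta^{-1}N)$, and the matrices
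$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$
send it to $(N^{-1}M,N)$ and to $(M,NM)$. We use the following result, see \cite[Theorems~1 and~3, Propositions~2 and~3]{BRT}.

\begin{prop}[\name{Berest--Ramadoss--Tang}]\label{BRT.prop}
For every point of $\mathcal C_m/(q^\ZZ)^2$, $m\geq1$, there is a nonzero right ideal $P\subseteq\TT$ such that $\Aut(R_P)$ is isomorphic to the stabilizer of this point in $\Gamma/(q^\ZZ)^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{example.thm}]
By Propositions~\ref{split.prop} and~\ref{BRT.prop} it suffices to find a point of $\mathcal C_3$ with trivial stabilizer in $\Gamma$. Choose $\lambda_i,\mu_i\in\CC$, $i=1,2,3$, such that these six numbers and $q$ are algebraically independent over $\QQ$. Put
\[
M:=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3),\qquad
N_{ij}:=\frac{(q-1)\lambda_i\mu_i}{q\lambda_i-\lambda_j}.
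\]
Then $(qMN-NM)_{ij}=(q-1)\lambda_i\mu_i$, so this matrix has rank one. Regard the entries of $N$ as rational functions over $\QQ$. They are regular along $q=1$, where $N$ specializes to $\operatorname{diag}(\mu_1,\mu_2,\mu_3)$. In particular $N$ is invertible.

An element $\gamma\in\Gamma$ sends $(M,N)$ to the class of $(\alpha w_1(M,N),\beta w_2(M,N))$, with $\alpha,\beta\in\CC^*$ and group words $w_1,w_2$. The matrix of exponent sums of $w_1,w_2$ is the identity only if $\gamma\in(\CC^*)^2$. Assume that $\gamma$ fixes our point. The function $F:=\tr^3/\det$ on $\GL_3(\CC)$ is invariant under conjugation and scaling, and so
\[
F(w_1(M,N))=F(M),\qquad F(w_2(M,N))=F(N).
\]
These are identities of rational functions over $\QQ$, and we may set $q=1$. If $(a,b)$ are the exponent sums of $w_1$, the first one becomes
\[
\frac{\bigl(\sum_i\lambda_i^a\mu_i^b\bigr)^3}{\prod_i\lambda_i^a\mu_i^b}
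=\frac{\bigl(\sum_i\lambda_i\bigr)^3}{\prod_i\lambda_i}.
\]
Comparing the monomials on both sides gives $(a,b)=(1,0)$. In the same way $w_2$ has exponent sums $(0,1)$. Hence $\gamma\in(\CC^*)^2$. Since $\tr M=\sum\lambda_i$ and $\tr N=\sum\mu_i$ are nonzero, $\gamma$ is trivial.
\end{proof}

\end{document}
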